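# A closed equation and sharp tails for the current and tagged-particle rate functions in symmetric exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional symmetric simple exclusion process started from a product measure, deterministic or random, with an arbitrary density profile. We prove that the large deviations of the current and of a tagged particle are governed by one time-independent equation for a distribution function on the line. Its unique analytic solution is given by a recursively defined series that converges for all real values of the tilt parameter. We deduce large deviation principles that cover degenerate profiles, and analyticity of the current rate function. We also find the exact constants in the tails of the rate functions.

## 1. Introduction

Let $\eta_t$ be the nearest-neighbour exclusion process on $\mathbb Z$ with jump rate $1/2$ in each direction. Let $J(t)$ be the integrated current across the bond $(-1,0)$, and $X(t)$ the position of a particle started at $0$. Fix $T>0$ and put $t=N^2T$. All large deviation principles (LDPs) have speed $N$. We write $\Theta=1_{[0,\infty)}$ and $\chi(\rho)=\rho(1-\rho)$.

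### 1.1 Previous results

Call a profile $\gamma$ *regular* if it is piecewise continuous and equals constants $\rho_-,\rho_+\in(0,1)$ near $-\infty$ and $+\infty$ respectively.

**Regular profiles.** Sethuraman and Varadhan [SV] proved LDPs for $J(t)/N$ and $X(t)/N$ from deterministic or local equilibrium data. Their rate functions $\mathbb J$ and $\mathbb I$ are infima over space-time density trajectories. For deterministic data they showed that both grow like $|a|^3$, with non-matching constants, and they found the curvature at the zero when $\gamma$ is constant. They left open the calculation of the rate functions, the LDP for degenerate profiles, and the convexity of $\mathbb I$.

**Two-sided Bernoulli data.** Here the rate functions are known exactly, by Derrida and Gerschenfeld [DG1] for the current and by Imamura, Mallick and Sasamoto [IMS] for the tagged particle. A closed Wiener–Hopf equation for this case was found in [G+]. It was derived from macroscopic fluctuation theory by inverse scattering in [MMS], and recently on the lattice in [BG].

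**Deterministic data.** To our knowledge, the exact results on non-Gaussian behaviour are formal. They concern half filling [DG2, MS] and the cubic tail for a constant profile [VMS]. The deterministic problem was recently solved for Brownian hard rods, where it reduces to independent particles [J+].

### 1.2 New results

Let the variables $\eta_0(x)$ be independent with means $r_x=r_x^N\in[0,1]$. Our only standing assumption is that, for some probability kernel $m_x(dr)$,

$$
\frac1N\sum_x\varphi(x/N,r_x)\to\iint\varphi(x,r)\,m_x(dr)\,dx\qquad\text{for all }\varphi\in C_c(\mathbb R\times[0,1]).\tag{A}
$$

The profile $\gamma(x)=\int r\,m_x(dr)$ can be any measurable function with values in $[0,1]$. Deterministic data have $m_x=\gamma(x)\delta_1+(1-\gamma(x))\delta_0$. Local equilibrium data have $m_x=\delta_{\gamma(x)}$.

Define heights by $Q_0=J(t)$ and $Q_j-Q_{j+1}=\eta_t(j)$. Since particles keep their order,

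$$\{X(t)\ge j\}=\{Q_j\ge0\}.\tag{1.1}$$

Put

$$
w_\lambda(x,r)=\begin{cases}1-r+re^{\lambda},&x<0,\\ (1-r+re^{-\lambda})^{-1},&x\ge0,\end{cases}
\qquad
q_\lambda[F](x)=\int\frac{w_\lambda(x,r)-1}{1+(w_\lambda(x,r)-1)F(x)}\,m_x(dr).
$$

For deterministic data this is simply $q_\lambda[F]=\gamma\,(e^\lambda-1)/(1+(e^\lambda-1)F)$.

For a bounded function $q$ and a distribution function $F$ with all exponential moments, let

$$
\mathcal B_k(F,q)=\sum_{n\ge0}(-k)^n\!\!\int\limits_{x_0<y_1<x_1<\dots<y_n<x_n}\!\! e^{k(x_0-y_1+x_1-\dots-y_n+x_n)}\prod_{i=0}^n dF(x_i)\prod_{i=1}^n q(y_i)\,dy_i .
$$

Call a family $(F_\lambda)_{\lambda\in\mathbb R}$ of distribution functions *analytic* if $\lambda\mapsto F_\lambda-\Theta$ is real analytic in $L^1_B:=L^1(e^{B|x|}dx)$ for every $B>0$. Let $\mathbb S=\{|\operatorname{Im}\lambda|<\pi\}$.

**Theorem 1 (closed equation).** Assume (A), and let $j/N\to\xi\in\mathbb R$. There is exactly one analytic family such that

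$$
\mathcal B_k\big(F_\lambda,q_\lambda[F_\lambda]\big)=e^{k\xi+Tk^2/2}\qquad\text{for all }k,\lambda\in\mathbb R.\tag{1.2}
$$

It extends holomorphically to $\mathbb S$. The limit $\Lambda(\xi,\lambda)=\lim N^{-1}\log Ee^{\lambda Q_j}$ exists locally uniformly in $\mathbb S$. It vanishes at $\lambda=0$, and for real $\lambda$

$$
\partial_\lambda\Lambda(\xi,\lambda)=\iint\partial_\lambda\log w_\lambda\,\Big(\frac{w_\lambda F_\lambda}{1-F_\lambda+w_\lambda F_\lambda}-\Theta\Big)\,m_x(dr)\,dx.\tag{1.3}
$$

The function $F_0$ is the $N(\xi,T)$ distribution function. Equation (4.3) below gives each further Taylor coefficient from the preceding ones. Since $\tanh(\lambda/4)$ maps $\mathbb S$ onto the unit disc, the resulting series in powers of $\tanh(\lambda/4)$ converge for every real $\lambda$.

Let $\rho_T$ be the convolution of $\gamma$ with the $N(0,T)$ density. Let $\mathsf V(\xi)=\partial_\lambda^2\Lambda(\xi,0)$, which is given explicitly in (5.1).

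**Theorem 2 (large deviations).** Assume (A).

(a) $J(t)/N$ satisfies the LDP with good rate function $\mathbb J(a)=\sup_\lambda\{\lambda a-\Lambda(0,\lambda)\}$. Unless $\gamma=0$ a.e. or $\gamma=1$ a.e., $\mathbb J$ is real analytic with $\mathbb J''>0$ in the interior of $\{\mathbb J<\infty\}$, and $\mathbb J''=1/\mathsf V(0)$ at its zero.

(b) Suppose that $r_0=1$, and that on each half-line $\int\gamma>0$ and $\int(1-\gamma)=\infty$. Then $X(t)/N$ satisfies the LDP with rate function $\mathbb I(\xi)=-\min_\lambda\Lambda(\xi,\lambda)$. This function is finite and continuous. It has a unique zero $u$, is strictly monotone on each side of $u$, and satisfies $\mathbb I(\xi)\sim\rho_T(u)^2(\xi-u)^2/(2\mathsf V(u))$ as $\xi\to u$.

This covers $\gamma=1_{[-1,1]}$, for which [SV] obtained only upper bounds.

For the tails, let $y_p(z)={}_2F_1(\tfrac32+p,\tfrac32-p;2;z)$ and define

$$
g_\rho(p)=\chi(\rho)\,\Gamma(\tfrac32+p)\,\Gamma(\tfrac32-p)\,y_p(\rho)\,y_p(1-\rho),
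$$

$$
\mathsf C(\rho)=\frac1{6\chi(\rho)^2}\exp\Big(-\frac3\pi\int_0^\infty\frac{\log g_\rho(i\tau)\,d\tau}{(\tau^2+\frac14)(\tau^2+\frac94)}\Big).\tag{1.4}
$$

**Theorem 3 (sharp tails).**

(a) For deterministic data with a regular profile,

$$\lim_{a\to\pm\infty}\frac{T\,\mathbb I(a)}{|a|^3}=\rho_\pm^3\,\mathsf C(\rho_\pm).$$

If $\rho_-=\rho_+=\rho$, then also $T\,\mathbb J(a)/|a|^3\to\mathsf C(\rho)$ as $|a|\to\infty$.

(b) For local equilibrium data with any measurable profile satisfying $\delta\le\gamma\le1-\delta$ for some $\delta>0$, we have $T\,\mathbb J(a)/|a|^3\to\pi^2/6$ as $|a|\to\infty$. Moreover, as $|a|/\sqrt T\to\infty$,

$$
\mathbb I(a)=\Big|\int_0^a\log(1-\gamma(x))\,dx\Big|+O_\delta\Big(\sqrt T\,\log^{3/2}\frac{|a|}{\sqrt T}\Big).
$$

Part (b) shows that **$\mathbb I$ need not be convex**. Take $\gamma=2/3$ on $(-\infty,1)$ and $\gamma=1/3$ on $[1,\infty)$. As $T\downarrow0$, $\mathbb I$ converges on $(0,\infty)$ to a nonconvex function.

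**Scope.** Equation (1.2) is nonlinear, and we do not solve it in elementary functions. Uniqueness is asserted only among analytic families. We do not evaluate the deterministic current constant when $\rho_-\ne\rho_+$.

**Sources of the methods.** Equation (1.2) is a scattering relation of the kind used for macroscopic saddle-point equations in [KLD, BSM, MMS]. We derive it directly from the particle system, using a commutation argument going back to Sutherland [Su] and the strong Rayleigh property [BBL, L]. Theorem 3(a) uses the hodograph transformation of [MS, VMS]. We add proofs of optimality and of the inviscid limit, and the evaluation (1.4).

## 2. Duality and a priori estimates

Constants $C$ do not depend on $N$ or on lattice sites, and they are locally uniform in $\lambda$ and $\xi$.

Realize the process by stirring, with each bond swapped at rate $1/2$. Let $\zeta(x)=1$ if the stirring path started at $x$ lies in $[j,\infty)$ at time $t$, and $\zeta(x)=0$ otherwise. Then

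$$Q_j=\sum_x\eta_0(x)\big(\zeta(x)-\Theta(x)\big).\tag{2.1}$$

By time reversal, $\zeta$ has the law $\nu_t$ of the exclusion process started from $\zeta^\circ=1_{[j,\infty)}$. It is independent of $\eta_0$. Averaging over $\eta_0$ gives, with $w_x=w_\lambda(x,r_x)$,

$$Ee^{\lambda Q_j}=E\prod_xw_x^{\zeta(x)-\Theta(x)}.\tag{2.2}$$

For real $\lambda$, let $P^\lambda$ be the law $\nu_t$ tilted by this product.

Let $\Omega$ be the countable set of configurations reachable from $\zeta^\circ$. On $\Omega$ put

$$\mathcal N(\zeta)=\sum_{x<j}\zeta(x)=\sum_{x\ge j}(1-\zeta(x)).$$

Let $W(\zeta)$ be the least $n\ge0$ such that $\zeta=\zeta^\circ$ outside $[j-n,j+n)$. Since $W$ increases by unit steps at rate at most 1, $\sup_{s\le t}W(\zeta_s)$ has all exponential moments. Hence, for fixed $N$, the expectation

$$Z(w)=E\prod_xw_x^{\zeta(x)-\zeta^\circ(x)}$$

is the limit of its analogues on finite intervals, uniformly when $\|\log w\|_\infty$ is bounded.

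A law on $\{0,1\}^n$ is *strongly Rayleigh* if its generating polynomial has no zero with all variables in the open upper half-plane. Product laws have this property, and tilting by positive site weights preserves it. We use two results of [BBL]. Symmetric exclusion preserves the property (Proposition 5.1), and the property implies negative association (Theorem 4.9).

Write $\zeta\preceq\zeta'$ if $\sum_{x<z}\zeta(x)\ge\sum_{x<z}\zeta'(x)$ for all $z$. The next fact is standard for monotone systems; compare [PW].

**Lemma 2.1.** If $\zeta\preceq\zeta'$ in $\Omega$, then $\nu_t(\zeta)\le\nu_t(\zeta')$.

*Proof.* The dynamics can be run by sorting each bond increasingly at rate $1/2$ and decreasingly at rate $1/2$. Both operations preserve $\preceq$, and $\zeta^\circ$ is the largest element. By symmetry of the generator, $\nu_t(\zeta)=P_\zeta(\zeta_t=\zeta^\circ)$, and the coupling shows that this increases with $\zeta$. ∎

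For a site $x$ and $i\in\{0,1\}$, define

$$
Z_i=E\Big[1_{\zeta(x)=i}\prod_{y\ne x}w_y^{\zeta(y)-\zeta^\circ(y)}\Big],\qquad f_x=\frac{Z_1}{Z_0+Z_1},\qquad p_x=\frac{w_xf_x}{1-f_x+w_xf_x}.
$$

For real $\lambda$ we have $p_x=E^\lambda\zeta(x)$.

**Lemma 2.2.** $Ee^{\lambda Q_j}$ has no zero in $\mathbb S$. The functions $f_x$ and $p_x$ are holomorphic in $\mathbb S$, and for every $B>0$

$$|f_x|+|p_x|\le C_Be^{Bx/N},\qquad|1-f_x|+|1-p_x|\le C_Be^{-Bx/N}.\tag{2.3}$$

*Proof.* On a finite interval the generating polynomial of $\zeta$ is homogeneous. So it has no zero when all variables lie in one open half-plane bounded by a line through $0$. Hurwitz's theorem, applied to $s\mapsto Z(e^{sh})$, now gives $Z(e^h)\ne0$ whenever $h$ is bounded and $\operatorname{Im}h$ has oscillation less than $\pi$.

Let $\phi=\operatorname{Im}\lambda\in[0,\pi)$; the other case follows by conjugation. Every $w_y$ has argument in $[0,\phi]$, which proves the first claim. Replace $w_x$ by a positive number tending to $0$ or $\infty$. Hurwitz's theorem shows that $Z_0$ and $Z_1$ have no zeros in $\mathbb S$, since both are positive at $\lambda=0$.

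Also $Z_0+zZ_1\ne0$ whenever $\phi-\pi<\arg z<\pi$. Hence $\theta=\log(Z_1/Z_0)$ is holomorphic with $\operatorname{Im}\theta\in[-\phi,0]$. A holomorphic function on $\mathbb S$ whose imaginary part is bounded by $\pi$ satisfies

$$|\theta(\lambda)-\theta(0)|\le C\tag{2.4}$$

on compact sets, with $C$ independent of the function.

Both $e^\theta$ and $w_xe^\theta$ have argument in $[-\phi,\phi]$, and for such numbers $|1+z|\ge\cos(\phi/2)(1+|z|)$. Thus the two sums in (2.3) are at most $CP(\zeta(x)=1)$ and $CP(\zeta(x)=0)$ respectively. Chernoff's bound for one random walk finishes the proof. ∎

**Lemma 2.3.** For real $\lambda$, the covariances $c_{xy}$ of $\zeta$ under $P^\lambda$ satisfy

$$\sum_y|c_{xy}|\le\tfrac12,\qquad\text{and}\qquad\sum_{y>x}(f_x-f_y)_+\le C.$$

*Proof.* Negative association gives $c_{xy}\le0$ for $y\ne x$. Conservation of particles gives $\sum_yc_{xy}=0$. So $\sum_y|c_{xy}|=2c_{xx}\le\frac12$.

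For $x<y$, Lemma 2.1 gives

$$w_x^{-1}E^\lambda[\zeta(x)(1-\zeta(y))]\le w_y^{-1}E^\lambda[(1-\zeta(x))\zeta(y)].$$

Therefore

$$\frac{f_x-f_y}{(1-f_x+w_xf_x)(1-f_y+w_yf_y)}=\frac{p_x(1-p_y)}{w_x}-\frac{(1-p_x)p_y}{w_y}\le C|c_{xy}|.$$

Summing over $y$ gives the second bound. ∎

## 3. An exact identity

Fix a real $\kappa\ne0$ and put $\epsilon=\cosh\kappa-1$. Suppose $\zeta'$ is obtained from $\zeta\in\Omega$ by moving particles from sites $x_i$ to empty sites $y_i$, where $n\ge0$ and $x_1<y_1<\dots<x_n<y_n$. Set

$$A(\zeta,\zeta')=\prod_{i=1}^n2\epsilon\,\exp\Big(\kappa\sum_{x_i<z<y_i}(2\zeta(z)-1)\Big).$$

All other entries of $A$ are zero.

**Proposition 3.1.** $\nu_tA=e^{t\epsilon}\nu_t$.

*Proof.* Let $\mathcal L$ be the generator. We first show that

$$\mathcal LA-A\mathcal L=\epsilon A.\tag{3.1}$$

Fix $\zeta,\zeta'$. Work on an interval $[l,m]$ so large that both configurations are $0$ near and to the left of $l$, and $1$ near and to the right of $m$. Add an auxiliary site $*$, and let $P_{xy}$ be the matrix that swaps sites $x$ and $y$. Put

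$$b=(e^\kappa-1)^{-1},\qquad R_x=b+P_{*x},\qquad\mathcal T=R_lR_{l+1}\cdots R_m.$$

Consider the entry of $\mathcal T$ from $(0,\zeta)$ to $(0,\zeta')$, where the first coordinate is the state of $*$. The auxiliary site sweeps from left to right. It receives weight $b+1$ at a site in the same state as itself. At a site in the opposite state it receives weight $b$ if it does not swap and weight $1$ if it does. Since

$$\frac{b+1}b=e^\kappa,\qquad\frac1{b(b+1)}=2\epsilon,$$

the entry equals $b^{m-j+1}(b+1)^{j-l}A(\zeta,\zeta')$.

The relations between transpositions give

$$[P_{x,x+1},R_xR_{x+1}]=P_{*x}-P_{*,x+1}=R_x-R_{x+1}.$$

Summing over $x$, we get $2[\mathcal L,\mathcal T]=\mathcal T^{(m)}-\mathcal T^{(l)}$, where the superscript marks an omitted factor. In our entry, $R_l$ contributes exactly $b+1$ and $R_m$ contributes exactly $b$. Since $1/b-1/(b+1)=2\epsilon$, this proves (3.1).

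For bounded $g$, (3.1) shows that $e^{-\epsilon s}(Ae^{(t-s)\mathcal L}g)(\zeta_s)$ is a local martingale on $[0,t]$. The row sums of $A$ are at most $e^{C(\kappa)W}$, so it is a martingale. Since $A(\zeta^\circ,\cdot)=\delta_{\zeta^\circ}$, comparing $s=0$ with $s=t$ proves the claim. ∎

All entries of $A$ are nonnegative, so we may pair the identity with the product in (2.2). For real $\lambda$ this gives

$$
e^{t\epsilon}=E^\lambda\sum_{n\ge0}(2\epsilon)^n\!\!\sum_{x_1<y_1<\dots<x_n<y_n}\ \prod_{i=1}^n\frac{\zeta(x_i)}{w_{x_i}}\,(1-\zeta(y_i))w_{y_i}\,e^{\kappa\sum_{x_i<z<y_i}(2\zeta(z)-1)}.\tag{3.2}
$$

## 4. Proof of Theorem 1

### 4.1 The series $\mathcal B_k$

In the $n$-th term of $\mathcal B_k$, the alternating sum in the exponent lies in $[x_0,x_n]$. The variables $y_i$ range over a set of volume at most $(x_n-x_0)^n/n!$. So the series converges absolutely.

Let $D(x)$ be the series restricted to $x_n\le x$. The same estimate gives $|D(x)|\le C\int_{(-\infty,x]}e^{C|y|}dF(y)$. Thus $D$ is bounded and decays faster than any exponential at $-\infty$. Put $s(x)=1-k\int_{-\infty}^xq(y)e^{-ky}D(y)\,dy$. Then

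$$dD=e^{kx}s\,dF,\qquad s'=-kqe^{-kx}D,\qquad|s-1|+|s'|\le C\|q\|_\infty e^{C|x|}.\tag{4.1}$$

Here $C$ depends only on $k$ and on bounds for $\|q\|_\infty$ and the exponential moments of $F$.

For a second pair $(\hat F,\hat q)$, let $\hat D(x)$ be its series restricted to $x_0>x$, and put $\hat s(x)=1-k\int_x^\infty\hat q(y)e^{-ky}\hat D(y)\,dy$. These satisfy the mirror-image estimates, and $d\hat D=-e^{kx}\hat s\,d\hat F$. Integrate $d(\hat sD+s\hat D)$ over $\mathbb R$, and integrate by parts once. This gives

$$
\mathcal B_k(F,q)-\mathcal B_k(\hat F,\hat q)=-\int(F-\hat F)\,(e^{kx}s\hat s)'\,dx-k\int(q-\hat q)\,e^{-kx}D\hat D\,dx.\tag{4.2}
$$

### 4.2 Uniqueness and the recursion

Let $F_\lambda$ and $\hat F_\lambda$ be analytic solutions of (1.2). As $\lambda\to0$, the corresponding functions $q,\hat q$ are uniformly $O(\lambda)$, and $|q-\hat q|\le C\lambda^2|F_\lambda-\hat F_\lambda|$. By (4.1) and (4.2), for each $k\ne0$ there is $B$ with

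$$\int e^{kx}(F_\lambda-\hat F_\lambda)\,dx=O(\lambda)\,\|F_\lambda-\hat F_\lambda\|_{L^1_B}.$$

If the families differ, let $\lambda^n\Delta$ be the first nonzero Taylor term of their difference. Then $\int e^{kx}\Delta\,dx=0$ for all $k\ne0$. Hence $\Delta=0$, a contradiction.

At $\lambda=0$, (1.2) says that $F_0$ is the $N(\xi,T)$ distribution function. Taking $(\hat F,\hat q)=(F_0,0)$ in (4.2) gives

$$
\int e^{kx}(F_\lambda-F_0)\,dx=\int(F_\lambda-F_0)\big(qD-e^{kx}(s-1)\big)dx-\int q(y)e^{-ky}D(y)\int_y^\infty e^{kx}dF_0(x)\,dy.\tag{4.3}
$$

Every term on the right contains a factor $q=O(\lambda)$. So (4.3) determines the Laplace transform of each Taylor coefficient from the earlier coefficients.

### 4.3 Compactness

Let $F^N_\lambda(x)=f_{\lfloor Nx\rfloor}$ and fix a real $\lambda$. By Lemma 2.3, for each $L$,

$$\int_{-L}^L\int_x^\infty\big(F^N_\lambda(x)-F^N_\lambda(y)\big)_+\,dy\,dx\to0.$$

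Along a subsequence, $F^N_\lambda$ converges weak-$*$ to a function $F$. By convexity of the left side, $F$ is a.e. nondecreasing. Comparing $F^N_\lambda(x)$ with its average over $[x,x+h]$ gives

$$\limsup_N\int_{-L}^L(F^N_\lambda-F)_+\,dx\le\int\big(F(x+h)-F(x)\big)\,dx\le h.$$

Since $h>0$ is arbitrary and the convergence is weak, it holds in $L^1_{\rm loc}$. By (2.3), $F$ is a distribution function and $F^N_\lambda-F\to0$ in every $L^1_B$.

Choose one subsequence that works for all rational $\lambda$. By Lemma 2.2, the maps $\lambda\mapsto F^N_\lambda-\Theta\in L^1_B$ are holomorphic and locally uniformly bounded on $\mathbb S$. Vitali's theorem for Banach-valued functions gives locally uniform convergence on $\mathbb S$. The restriction of the limit to $\mathbb R$ is an analytic family $(F_\lambda)$.

### 4.4 The limit solves (1.2)

Fix real $\lambda$ and $k\ne0$; the case $k=0$ is trivial. Write $F=F_\lambda$ and $q=q_\lambda[F]$.

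Regard $\zeta(x)$, $\zeta(x)/w_x$ and $(1-\zeta(x))w_x$ as bounded step functions of $x/N$. By Lemma 2.3, their integrals against a function in $C_c$ have $P^\lambda$-variance $O(1/N)$. Their means converge by (A) and Section 4.3. So they converge weakly, in probability, to

$$p=F\big(1+(1-F)q\big),\qquad\mathsf a=F(1-Fq),\qquad\mathsf b=(1-F)\big(1+(1-F)q\big).$$

Conservation of particles and (2.3) give

$$\Sigma(x):=\int_{-\infty}^xp=x-\xi+o(1)\qquad(x\to\infty).$$

Take $\kappa=k/N$ in (3.2). Then $2\epsilon\sim k^2/N^2$ and $t\epsilon\to Tk^2/2$. The terms with given $n\ge1$, $x_1=x$ and $y_n=y$ have total expectation at most

$$\frac{C^n}{N^2}\,\frac{((y-x)/N)^{2n-2}}{(2n-2)!}\,e^{|k|(y-x)/N}\min(p_x,1-p_y).$$

By (2.3), the minimum is at most $C_Be^{-B\max(|x|,|y|)/N}$ for every $B$. So, with an error that is small uniformly in $N$, we may restrict to bounded $n$ and to sites in $[-LN,LN]$.

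Up to $O(1/N)$, the restricted sum is a bounded, weakly continuous functional of the three step functions. Indeed, under bounded weak convergence their primitives converge uniformly and their tensor products converge weakly. Hence

$$
e^{Tk^2/2}=\sum_{n\ge0}k^{2n}\int_{x_1<y_1<\dots<x_n<y_n}\prod_i\mathsf a(x_i)\,\mathsf b(y_i)\,e^{k\int_{x_i}^{y_i}(2p-1)}\,dx_i\,dy_i.\tag{4.4}
$$

To identify this series, use the functions $D,s$ of (4.1) to define

$$\phi_0=e^{k\Sigma}\big((1-F)s+e^{-kx}D\big),\qquad\phi_1=e^{k\Sigma}\big(Fs-e^{-kx}D\big).$$

The $dF$ terms cancel when these are differentiated, and we get

$$\phi_0'=k\mathsf b\,\phi_1,\qquad\phi_1'=k\mathsf a\,\phi_0+k(2p-1)\phi_1.$$

At $-\infty$ we have $\phi_0\to1$, while $\phi_1$ decays faster than any exponential. Therefore

$$\phi_0(z)=1+k^2\iint_{x<y<z}\mathsf a(x)\mathsf b(y)e^{k\int_x^y(2p-1)}\phi_0(x)\,dx\,dy.$$

The kernel of this Volterra equation is integrable. Iterating it shows that $\phi_0(+\infty)$ is the right side of (4.4). On the other hand, the definition of $\phi_0$ gives $\phi_0(+\infty)=e^{-k\xi}\mathcal B_k(F,q)$. This proves (1.2).

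By uniqueness, the whole sequence $F^N_\lambda$ converges. Finally, (2.2) gives

$$\partial_\lambda\frac1N\log Ee^{\lambda Q_j}=\frac1N\sum_x(\partial_\lambda\log w_x)\big(p_x-\Theta(x)\big).$$

By (2.3), this is locally uniformly bounded in $\mathbb S$. For real $\lambda$ it converges to the right side of (1.3). Vitali's theorem completes the proof. ∎

## 5. Proof of Theorem 2

### 5.1 The current

Let $Y,Y'$ be independent $N(\xi,T)$ variables. Since $q=\lambda\gamma+O(\lambda^2)$, the first order of (4.3) gives

$$\partial_\lambda F_\lambda(x)\big|_{\lambda=0}=-E\big[\gamma(Y+Y'-x);\,Y<x<Y'\big].$$

Also $\log w_\lambda=\lambda r+\frac12\lambda^2r(1-r)(1-2\Theta)+O(\lambda^3)$. Differentiating (1.3) at $0$ therefore yields

$$
\mathsf V(\xi)=\iint r(1-r)(F_0-\Theta)^2\,m_x(dr)\,dx+E\Big[1_{Y<Y'}\int_Y^{Y'}\gamma(x)\big(1-\gamma(Y+Y'-x)\big)dx\Big].\tag{5.1}
$$

The last term vanishes only if $\gamma(x)(1-\gamma(y))=0$ for a.e. $(x,y)$. That happens only if $\gamma=0$ a.e. or $\gamma=1$ a.e.

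On a finite interval, $Ez^{Q_j}$ is a Laurent polynomial. By the proof of Lemma 2.2, its nonzero roots $-z_i$ are negative. So $z\partial_z\log Ez^{Q_j}$ is an integer plus $\sum_iz/(z+z_i)$. Passing to the limit,

$$\operatorname{Im}\partial_\lambda\Lambda\ge0\qquad\text{for }0<\operatorname{Im}\lambda<\pi.$$

A nonconstant holomorphic function that has this property and is real on $\mathbb R$ has no critical point on $\mathbb R$. Hence $\partial_\lambda^2\Lambda(\xi,\lambda)>0$ for all real $\lambda$, outside the two trivial cases.

Part (a) now follows from the Gärtner–Ellis theorem [DZ, Theorem 2.3.6] and the analytic inverse function theorem.

### 5.2 Two lemmas for the tagged particle

Assume the hypotheses of (b).

**Lemma 5.1.** For $\xi<\xi'$ and real $\lambda\ne0$,

$$0<\frac{\Lambda(\xi,\lambda)-\Lambda(\xi',\lambda)}{\lambda}\le\xi'-\xi.$$

*Proof.* Work first on a finite interval, where $Q_j=\sum_{x\ge j}\eta_t(x)-\sum_{x\ge0}\eta_0(x)$. Tilt the initial law by $\exp(-\lambda\sum_{x\ge0}\eta_0(x))$. The result is a product law whose means are at least $e^{-|\lambda|}r_x$. Under it, write

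$$\tilde E\big[z^{\sum_{x>j}\eta_t(x)}\,y^{\eta_t(j)}\big]=A_0(z)+yA_1(z).$$

Then

$$\frac{Ee^{\lambda Q_j}}{Ee^{\lambda Q_{j+1}}}=1+(e^\lambda-1)\beta_j,\qquad\beta_j=\frac{A_1}{A_0+A_1}(e^\lambda)\in[0,1].$$

We claim that $\beta_j\ge c_\lambda E\eta_t(j)$, with $c_\lambda>0$ depending only on $\lambda$. This is trivial if $A_0\equiv0$ or $A_1\equiv0$. Otherwise the strong Rayleigh property and Hurwitz's theorem show that $A_0,A_1$ have no zeros off $(-\infty,0]$, and that $\operatorname{Im}(A_1/A_0)\le0$ in the upper half-plane. So (2.4) applies to $\lambda'\mapsto\log(A_1/A_0)(e^{\lambda'})$. Comparing $\lambda'=\lambda$ with $\lambda'=0$ proves the claim.

Let the interval increase to $\mathbb Z$, take logarithms, and sum over $\xi N\le j<\xi'N$. The lemma follows, because $N^{-1}\sum_jE\eta_t(j)\to\int_\xi^{\xi'}\rho_T>0$. ∎

We use the known result for the step initial condition [DG1, IMS]:

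$$
\Lambda_\circ(\lambda):=\lim_N\frac1N\log Ee^{\lambda\mathcal N}=\frac{\sqrt{2T}}{2\pi}\int_{\mathbb R}\log\big(1+(e^\lambda-1)e^{-y^2}\big)dy.\tag{5.2}
$$

Those papers identify all the limiting cumulants. By Theorem 1, this gives (5.2) for every real $\lambda$. In particular

$$\Lambda_\circ(\lambda)\sim\frac{2\sqrt{2T}}{3\pi}\lambda^{3/2}\qquad(\lambda\to+\infty).\tag{5.3}$$

**Lemma 5.2.** For each $\xi$, $\Lambda(\xi,\lambda)\to\infty$ as $\lambda\to\pm\infty$.

*Proof.* We first show that $\nu_t(\zeta)\ge e^{-C_LN}$ whenever $W(\zeta)\le LN$. If $\mathcal N(\zeta')\ge W(\zeta)$, then $\zeta'\preceq\zeta$. So Lemma 2.1 gives

$$P(\mathcal N\ge LN)\le\nu_t(\zeta)^{1/2}\sum_{\zeta'}\nu_t(\zeta')^{1/2}.$$

The left side is at least $e^{-C_LN}$, by (5.2), (5.3) and the Gärtner–Ellis theorem. To bound the sum, put $\mathcal H(\zeta')=N^{-1}\sum_x|x-j|\,|\zeta'(x)-\zeta^\circ(x)|$. By Cauchy–Schwarz, the square of the sum is at most

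$$Ee^{\mathcal H}\cdot\prod_x\big(1+e^{-|x-j|/N}\big).$$

The product is at most $e^{CN}$. So is $Ee^{\mathcal H}$: separate the sites $x<j$ from the sites $x\ge j$ by Cauchy–Schwarz, and use negative association and (2.3) at $\lambda=0$. This proves the lower bound on $\nu_t(\zeta)$.

Let $n_-,h_-$ be the numbers of particles and holes of $\eta_0$ in $[-LN,0)$, and $n_+,h_+$ those in $[0,LN)$. There are $\delta>0$ and an integer $L$ such that, with probability tending to one, $n_\pm\ge\delta N$ and $h_\pm\ge|j|+\delta N$.

A configuration $\zeta\in\Omega$ that equals $\zeta^\circ$ outside $[-LN,LN)$ has $LN-j$ ones inside, and they may be placed freely. Placing as many as possible on particles of $\eta_0$ gives, by (2.1),

$$Q_j=\min(n_-,h_+-j)\ge\delta N.$$

Placing as many as possible on holes gives $Q_j=-\min(n_+,h_-+j)\le-\delta N$. Since $\zeta$ is independent of $\eta_0$, we conclude that $\Lambda(\xi,\lambda)\ge\delta|\lambda|-C$. ∎

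### 5.3 The tagged particle

The function $\Lambda$ is jointly continuous, and it is strictly convex and coercive in $\lambda$. So it has a unique minimizer $\lambda_\xi$, and both $\lambda_\xi$ and $\mathbb I(\xi)$ are continuous in $\xi$.

The mean $\partial_\lambda\Lambda(\xi,0)=\int\gamma(F_0-\Theta)$ has $\xi$-derivative $-\rho_T(\xi)<0$. It decreases from $\int_{-\infty}^0\gamma>0$ to $-\int_0^\infty\gamma<0$, so it has a unique zero $u$. Thus $\lambda_\xi$ has the sign of $\xi-u$, and $\mathbb I$ vanishes only at $u$.

For $u<\xi<\xi'$, Lemma 5.1 gives

$$\mathbb I(\xi')\ge-\Lambda(\xi',\lambda_\xi)>\mathbb I(\xi).$$

The same argument applies to the left of $u$.

By Gärtner–Ellis, $Q_j/N$ satisfies an LDP with a convex rate function. By Lemma 5.2 this rate function is continuous near $0$, where it equals $\mathbb I(\xi)$. So (1.1) gives

$$\frac1N\log P(X(t)\ge\xi N)\to-\mathbb I(\xi)\quad(\xi\ge u),\qquad\frac1N\log P(X(t)\le\xi N)\to-\mathbb I(\xi)\quad(\xi\le u).$$

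These limits give the upper bound for closed sets. Subtracting two tails, and using strict monotonicity and continuity, gives the lower bound for open sets.

Finally, $\Lambda$ is locally bounded on $\mathbb R\times\mathbb S$, so its $\lambda$-derivatives are jointly continuous. Taylor expansion in $\lambda$ near $(u,0)$ gives the quadratic asymptotics. ∎

## 6. Proof of Theorem 3

By reflection it suffices to treat $a>0$.

### 6.1 Local equilibrium

Since $\Lambda$ depends only on the kernel $m$, we may assume that $\delta\le r_x\le1-\delta$ for all $x$. Let $\lambda\ge0$.

For $j=0$, the product in (2.2) has $\mathcal N$ factors in $[\delta e^\lambda,e^\lambda]$ and $\mathcal N$ factors in $[\delta,1]$. Hence

$$\Lambda_\circ(\lambda+2\log\delta)\le\Lambda(0,\lambda)\le\Lambda_\circ(\lambda).$$

Taking Legendre transforms and using (5.3) gives $\mathbb J(a)\sim\pi^2a^3/(6T)$.

For $j>0$, the product equals $\prod_{0\le x<j}w_x^{-1}$ times a factor between $\delta^{\mathcal N}$ and $e^{\lambda\mathcal N}$. Hence

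$$\Lambda_\circ(\log\delta)\le\Lambda(a,\lambda)-\int_0^a\log(1-\gamma+\gamma e^{-\lambda})\,dx\le\Lambda_\circ(\lambda).$$

The integral exceeds $\int_0^a\log(1-\gamma)$ by an amount in $[0,ae^{-\lambda}/\delta]$. Since $|u|\le\sqrt T/\delta$, we have $\mathbb I(a)=-\min_{\lambda\ge0}\Lambda(a,\lambda)$ when $a/\sqrt T$ is large. The left inequality then gives the upper bound on $\mathbb I$. The right inequality with $\lambda=\log(a/\sqrt T)$ gives the lower bound. This proves (b).

### 6.2 The optimal flow without diffusion

From here on, $t$ denotes macroscopic time. Fix $\rho=\sin^2(\vartheta_0/2)$ with $0<\vartheta_0<\pi$.

In $\mathbb R^5$, let $v$ be the distance to the origin and $\vartheta\in[0,\pi]$ the angle with a fixed axis. Let $U$ be the probability that Brownian motion hits the conical shell

$$K=\{v\le1,\ \vartheta=\vartheta_0\}.$$

The set $K$ is a bi-Lipschitz image of a four-dimensional disc, so all its points are regular by Wiener's criterion. Thus $U$ is continuous, equals 1 on $K$, and is harmonic off $K$. Moreover

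$$U(z)=\int|z-z'|^{-3}\,\omega(dz')$$

for a finite, axially symmetric measure $\omega$ on $K$. Put $M_n=\int v^{-n}d\omega$.

**Lemma 6.1.** There are $\ell_\pm>0$, a function $\mu^*:(0,1)\times\mathbb R\to[0,1]$, and a $C^1$ function $H$ with the following properties.

1. $H_x\ge0$, and $H$ is Lipschitz on $(0,\tau]\times\mathbb R$ for each $\tau<1$.
2. $\partial_t\mu^*+\partial_x(\chi(\mu^*)H_x)=0$ weakly, and $H_t+\frac12(1-2\mu^*)H_x^2=0$.
3. Outside $I=(-\ell_-,\ell_+)$ we have $\mu^*=\rho$ and $H_x=0$. Almost everywhere on $I$, $\mu^*(t,\cdot)\to\rho$ as $t\downarrow0$, and $\mu^*(t,\cdot)\to\Theta$ as $t\uparrow1$.
4. $a_*:=\rho\ell_-=(1-\rho)\ell_+=M_2/2$. For every $t$, $\frac12\int\chi(\mu^*)H_x^2\,dx=S:=M_0/4$.

*Proof.* **Change of variables.** Put $t=1-U$. Off $K$,

$$v^2t_{vv}+4vt_v+t_{\vartheta\vartheta}+3\cot\vartheta\;t_\vartheta=0.\tag{6.1}$$

Since $K$ is star-shaped, Brownian scaling gives $vt_v\ge0$. This function is harmonic, so $t_v>0$ off $K$. The level sets for $0<t<1$ are therefore smooth curves $v=V(t,\vartheta)$ with $V_t>0$. We have $V\to\infty$ as $t\uparrow1$. For $\vartheta\ne\vartheta_0$ we have $V\to0$ as $t\downarrow0$.

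On the simply connected set $\{v>0,\ 0\le\vartheta\le\pi\}\setminus K$, define $x$ by

$$x_v=v\cos\vartheta\;t_v-\tfrac12\sin\vartheta\;t_\vartheta,\qquad x_\vartheta=v\cos\vartheta\;t_\vartheta+\tfrac12v^2\sin\vartheta\;t_v.\tag{6.2}$$

The compatibility condition for (6.2) is exactly (6.1). At infinity $|\nabla x|\le2v|\nabla U|=O(v^{-3})$, so we may normalize $x\to0$ there. Along a level curve of $t$,

$$\frac{dx}{d\vartheta}=\frac{\sin\vartheta}{2t_v}\,(v^2t_v^2+t_\vartheta^2)>0\qquad(0<\vartheta<\pi).$$

So $(v,\vartheta)$ is a continuous function of $(t,x)$ on a region $x_-(t)\le x\le x_+(t)$, and it is smooth in the interior. The boundaries satisfy $x_-'=V(t,0)$, $x_+'=-V(t,\pi)$ and $x_\pm(1)=0$.

In this region set $\mu^*=\sin^2(\vartheta/2)$. The two equations (6.2) say, respectively, that the following forms are closed:

$$\mu^*\,dx-\chi(\mu^*)v\,dt,\qquad v\,dx-\tfrac12(1-2\mu^*)v^2\,dt.\tag{6.3}$$

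**Initial state.** Integrating (6.2) along the axis gives $x_\pm(0)=\pm\ell_\pm$, where

$$\ell_-=\int_0^\infty U(v,0)\,dv=\frac{M_2}{1-\cos\vartheta_0},\qquad\ell_+=\int_0^\infty U(v,\pi)\,dv=\frac{M_2}{1+\cos\vartheta_0}.$$

Here we used $\int_0^\infty(v^2-2cv+1)^{-3/2}dv=1/(1-c)$. This proves that $M_2<\infty$ and gives the formula for $a_*$.

In the two sectors $|\vartheta-\vartheta_0|\ge\delta$, the interior gradient estimate gives $|\nabla U|\le C_\delta/v$. So $\nabla x$ is bounded there. As $t\downarrow0$, the point of the level curve with angle $\vartheta$ therefore has $x\to-\ell_-$ if $\vartheta<\vartheta_0$, and $x\to\ell_+$ if $\vartheta>\vartheta_0$. Hence $\mu^*\to\rho$ on $I$.

**Extension to all $x$.** On $-\ell_-<x<x_-(t)$, put $\mu^*=0$. The curve $x_-$ is strictly convex and $x_-'(0)=0$. So its forward tangents

$$x=x_-(t')+V(t',0)(t-t'),\qquad t>t',$$

cover this region exactly once. Put $v=V(t',0)$ on each tangent, so that $v_t+vv_x=0$. On $x_+(t)<x<\ell_+$, put $\mu^*=1$ and use the tangents to $x_+$ in the same way. Outside $I$, put $\mu^*=\rho$ and $v=0$.

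Both forms (6.3) are closed in each region. The second is continuous everywhere. The first jumps only across the fixed lines $x=\pm\ell_\pm$, where the flux vanishes on both sides. So both forms are weakly closed. Let $H$ be a primitive of the second. Since $v$ is bounded for $t\le\tau<1$, properties 1–3 follow.

**Action.** Along a level curve,

$$\frac12\int\chi(\mu^*)v^2\,dx=\frac1{16}\int\sin^3\vartheta\,\big(v^4t_v\,d\vartheta-v^2t_\vartheta\,dv\big).$$

The last form is closed by (6.1), and it vanishes on the axis. Move the curve to infinity, where $v^4t_v\to3M_0$. The value is $\frac{3M_0}{16}\cdot\frac43=M_0/4$. ∎

### 6.3 From the optimal flow to the rate functions

We use Theorem 1.5 of [SV] and the definitions preceding it. For deterministic data with a regular profile $\gamma$,

$$\mathbb I_\gamma(a)=\mathbb J_{\gamma(\cdot+a)}\Big(\int_0^a\gamma\Big),$$

$$\mathbb J_\gamma(b)=\inf\Big\{I_0(\mu):\ \mu(0,\cdot)=\gamma,\ \lim_{R\to\infty}\int_0^R\big(\mu(T,x)-\gamma(x)\big)dx=b\Big\}.$$

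The infimum is over paths of $[0,1]$-valued densities, and

$$
I_0(\mu)=\sup_{G\in C_c^{1,2}([0,T]\times\mathbb R)}\Big\{\Big[\int G\mu\,dx\Big]_0^T-\int_0^T\!\!\int\Big(\mu G_t+\tfrac12\mu G_{xx}+\tfrac12\chi(\mu)G_x^2\Big)dx\,dt\Big\}.\tag{6.4}
$$

We treat both claims of Theorem 3(a) together.

- For the current, let $\rho=\rho_\pm$, $\gamma_a=\gamma$ and $b=a$.
- For the tagged particle, let $\rho=\rho_+$, $\gamma_a=\gamma(\cdot+a)$ and $b=\int_0^a\gamma=\rho a+O(1)$.

Put $L=b/a_*$. In the second case $L\ell_-=a+O(1)$. So in both cases $\gamma_a=\rho$ on the interval $LI$, apart from a set of bounded length. We show that

$$\mathbb J_{\gamma_a}(b)\sim\frac{SL^3}T=\frac{2M_0}{M_2^3}\cdot\frac{b^3}T.\tag{6.5}$$

**Lower bound.** Normalize $H=0$ to the left of $I$, and let $\lambda_*$ be its constant value to the right of $I$. Fix $\tau<1$. Consider Lipschitz functions $G$ on $[0,\tau]\times\mathbb R$ such that $0\le G\le\lambda_*$ and $\bar G:=G-\lambda_*\Theta$ vanishes outside $I$. Put

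$$
\mathcal D_\tau(G)=\lambda_*a_*+\int_0^\infty\bar G(\tau,x)\,dx-\rho\int\bar G(0,x)\,dx-\int_0^\tau\!\!\int\max_{0\le z\le1}\Big(zG_t+\tfrac12\chi(z)G_x^2\Big)dx\,dt.
$$

For $G=H$ the maximum is attained at $z=\mu^*$, by the second equation in property 2. Testing the first equation against $H$ then gives

$$
\mathcal D_\tau(H)=\tau S+\lambda_*\Big(a_*-\int_0^\infty(\mu^*(\tau,x)-\rho)\,dx\Big)+\int_I\bar H(\tau,x)\big(\Theta(x)-\mu^*(\tau,x)\big)dx.
$$

By property 3, this tends to $S$ as $\tau\uparrow1$.

Given $\delta>0$, choose $\tau$ close to 1, mollify $H$, and compress it slightly in space. By bounded convergence, this gives a smooth $G$ in the above class with $\tau\mathcal D_\tau(G)\ge S-\delta$.

Use $(\tau L^2/T)\,G(\tau t/T,x/L)$ as a test function in (6.4), cut off smoothly between $R$ and $2R$, and let $R\to\infty$. The derivatives of the cutoff contribute $O(1/R)$. The part $\lambda_*\Theta$ contributes $\tau L^2\lambda_*b/T$, by the constraint on $\mu$. The $G_{xx}$ term is $O(L)$. Also $\bar G\mu\ge\bar G\Theta$ pointwise. So every admissible $\mu$ satisfies

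$$I_0(\mu)\ge\frac{\tau L^3}T\,\mathcal D_\tau(G)-O(L^2).$$

This is the lower bound in (6.5).

**Upper bound.** Put

$$h^*(t,x)=\int_{-\infty}^x(\rho-\mu^*(t,y))\,dy,\qquad\mathcal E(h)=\frac12\iint\frac{h_t^2}{\chi(\rho-h_x)}\,dx\,dt,$$

with the convention $0/0=0$. Then $\mathcal E(h^*)=S$ and $0\le h^*\le h^*(1,0)=a_*$. The integrand of $\mathcal E$ is convex in $(h_t,h_x)$.

Extend $h^*$ to be constant in time outside $[0,1]$, mollify it, and multiply it by a constant slightly less than 1. By convexity, this does not increase $\mathcal E$. Then rescale slightly in space and time, keeping the range of $h_x$ fixed. We obtain a smooth $h$ with compact support in $(0,1]\times I$ such that $\rho-h_x$ stays in a compact subset of $(0,1)$, and

$$\mathcal E(h)\le S+\delta,\qquad(1-\delta)a_*<h(1,0)<a_*.$$

Let $\bar\mu(t,\cdot)$ be the convolution of $\gamma_a$ with the $N(0,\sigma(t))$ density, and set

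$$\mu(t,x)=\bar\mu(t,x)-h_x(t/T,x/L).$$

We choose $\sigma$, independently of $L$, so that for large $L$ the function $\bar\mu$ is as close to $\rho$ as we wish on the support of $h(\cdot/T,\cdot/L)$. For the tagged particle, $\sigma(t)=t$ works. For the current, take $\sigma$ smooth and increasing, equal to $t$ near $0$, and very large before this support begins. This works because $\gamma-\rho$ has compact support.

We have $\mu_t-\frac12\mu_{xx}=-\partial_x\mathcal W$, where

$$\mathcal W=\frac LT\,h_t-\frac1{2L}\,h_{xx}-\frac12(\sigma'-1)\bar\mu_x.$$

The last two terms are bounded in $L^2(dx\,dt/\chi(\mu))$ uniformly in $L$. Hence (6.4) gives, for large $L$,

$$I_0(\mu)\le\frac12\iint\frac{\mathcal W^2}{\chi(\mu)}\le(S+2\delta)\frac{L^3}T.$$

The current of $\mu$ is $b'=Lh(1,0)+O(1)$, which lies in $[(1-\delta)b,b]$ for large $L$.

It remains to pass from $b'$ to $b$. With $\sigma(t)=t$, there is $c>0$, independent of $a$, such that $2c\le\bar\mu\le1-2c$ for $T/2\le t\le T$. Repeat the construction with one fixed smooth, compactly supported $h$ that vanishes for $t\le\frac12$ and has $|h_x|\le c$ and $h(1,0)=3a_*$. This gives $b''\ge2b$ with $\mathbb J_{\gamma_a}(b'')\le CL^3$, where $C$ does not depend on $\delta$. By convexity,

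$$\mathbb J_{\gamma_a}(b)\le\mathbb J_{\gamma_a}(b')+\delta\,\mathbb J_{\gamma_a}(b'').$$

Letting $L\to\infty$ and then $\delta\downarrow0$ proves (6.5).

### 6.4 Evaluation of the constant

It remains to show that $2M_0/M_2^3=\mathsf C(\rho)$. Write $\chi=\chi(\rho)$ and $g=g_\rho$.

**The kernel.** For $|\operatorname{Re}p|<\frac32$, let $\mathcal K_p(\vartheta,\vartheta')$ be the average of

$$\int_0^\infty v^{p+1/2}\,|ve-e'|^{-3}\,dv$$

over unit vectors $e,e'$ with polar angles $\vartheta,\vartheta'$. It is symmetric in the two angles.

As a function of $\vartheta\ne\vartheta'$, it is the angular part of a harmonic function that is homogeneous of degree $-p-\frac32$. In the variable $z=\sin^2(\vartheta/2)$ it therefore solves

$$z(1-z)y''+2(1-2z)y'=(\tfrac94-p^2)y,$$

and it is regular at the poles. The solution regular at $z=0$ is $y_p$. Also $\mathcal K_p(0,\pi)$ is a beta integral. So for $\vartheta<\vartheta'$,

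$$\mathcal K_p(\vartheta,\vartheta')=\tfrac12\Gamma(\tfrac32+p)\Gamma(\tfrac32-p)\;y_p\big(\sin^2\tfrac\vartheta2\big)\,y_p\big(\cos^2\tfrac{\vartheta'}2\big).$$

Single-layer potentials are continuous, so $\mathcal K_p(\vartheta_0,\vartheta_0)=g(p)/(2\chi)$.

Now take the Mellin transform of $U(v,\vartheta_0)$, which equals 1 for $v\le1$. For $|\operatorname{Re}p|\le\frac12$ we obtain

$$
\frac{(p+\frac32)\,M_{3/2-p}\;g(p)}{2\chi}=\beta(p):=\int_1^\infty v^{p+3/2}\big(-dU(v,\vartheta_0)\big).\tag{6.6}
$$

The function $M_{3/2-p}$ is bounded and holomorphic for $\operatorname{Re}p\ge0$. The function $\beta$ is bounded and holomorphic for $\operatorname{Re}p\le0$, and $\beta(-\frac32)=1$.

**Factorization.** The function $g(i\tau)$ is smooth, positive and even. The Mehler–Dirichlet formula reads

$$y_{i\tau}\big(\sin^2\tfrac\vartheta2\big)=\frac{4\sqrt2}{\pi\sin^2\vartheta}\int_0^\vartheta\sqrt{\cos\phi-\cos\vartheta}\,\cosh(\tau\phi)\,d\phi.\tag{6.7}$$

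By Laplace's method, this is of order $|\tau|^{-3/2}e^{|\tau|\vartheta}$ for large $|\tau|$. Since $|\Gamma(\frac32+i\tau)|^2=\pi(\tau^2+\frac14)/\cosh\pi\tau$, it follows that $g(i\tau)\asymp(1+|\tau|)^{-1}$.

For $\operatorname{Re}p>0$ define

$$g_+(p)=\exp\Big(\frac1\pi\int_0^\infty\frac{p\,\log g(i\tau)}{p^2+\tau^2}\,d\tau\Big).$$

Then $\log|g_+|$ is the Poisson integral of $\frac12\log g$. Hence $|g_+(p)|\asymp|1+p|^{-1/2}$. The function $g_+$ extends continuously to the imaginary axis, where $g(p)=g_+(p)g_+(-p)$.

By (6.6), the functions

$$\frac{(p+\frac32)\,M_{3/2-p}\;g_+(p)}{2\chi}\quad(\operatorname{Re}p\ge0),\qquad\frac{\beta(p)}{g_+(-p)}\quad(\operatorname{Re}p\le0)$$

agree on the imaginary axis. Together they form an entire function of growth $O(|p|^{1/2})$, which must be constant. Evaluating at $p=-\frac32$ shows that the constant is $1/g_+(\frac32)$.

Evaluate at $p=\frac32$ to get $M_0$. Evaluate at $p=-\frac12$, and use (6.6) with $g(-\frac12)=1$, to get $M_2$. The results are

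$$M_0=\frac{2\chi}{3\,g_+(\frac32)^2},\qquad M_2=\frac{2\chi\,g_+(\frac12)}{g_+(\frac32)},\qquad\frac{2M_0}{M_2^3}=\frac1{6\chi^2}\,\frac{g_+(\frac32)}{g_+(\frac12)^3}.$$

Inserting the definition of $g_+$ gives (1.4). ∎

**Remark.** At $\rho=\frac12$, Gauss's second summation theorem gives $g_+(p)=2^{-1/2}\,\Gamma(\frac34+\frac p2)/\Gamma(\frac54+\frac p2)$. Hence $\mathsf C(\frac12)=\pi^2/3$. After accounting for our jump rate, this is the value predicted in [DG2, MS].

By (6.7), $\partial_\rho\log g_\rho(i\tau)=O(1+|\tau|)$ locally uniformly in $\rho$, so $\mathsf C$ is continuously differentiable on $(0,1)$. The formal calculation in [VMS] reports a cusp at half filling. We have not traced the source of this difference.

## References

[BBL] J. Borcea, P. Brändén, T. M. Liggett, Negative dependence and the geometry of polynomials, *J. Amer. Math. Soc.* 22 (2009), 521–567.

[BG] O. Bénichou, A. Grabsch, Exact microscopic one-body reduction in the symmetric exclusion process, arXiv:2610.18626.

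[BSM] E. Bettelheim, N. R. Smith, B. Meerson, *Phys. Rev. Lett.* 128 (2022), 130602.

[DG1] B. Derrida, A. Gerschenfeld, Current fluctuations of the one dimensional symmetric simple exclusion process with step initial condition, *J. Stat. Phys.* 136 (2009), 1–15.

[DG2] B. Derrida, A. Gerschenfeld, Current fluctuations in one dimensional diffusive systems with a step initial density profile, *J. Stat. Phys.* 137 (2009), 978–1000.

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[G+] A. Grabsch, A. Poncet, P. Rizkallah, P. Illien, O. Bénichou, *Sci. Adv.* 8 (2022), eabm5043.

[IMS] T. Imamura, K. Mallick, T. Sasamoto, Distribution of a tagged particle position in the one-dimensional symmetric simple exclusion process with two-sided Bernoulli initial condition, *Comm. Math. Phys.* 384 (2021); arXiv:1810.06131.

[J+] S. Jangid, S. Saha, K. Sharma, J. Kethepalli, B. Guiselin, J. De Nardis, T. Sadhu, An exactly solvable macroscopic fluctuation theory of single-file diffusion, arXiv:2607.14073.

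[KLD] A. Krajenbrink, P. Le Doussal, *Phys. Rev. Lett.* 127 (2021), 064101.

[L] T. M. Liggett, Distributional limits for the symmetric exclusion process, *Stochastic Process. Appl.* 119 (2009), 1–15.

[MMS] K. Mallick, H. Moriya, T. Sasamoto, Exact solution of the macroscopic fluctuation theory for the symmetric exclusion process, *Phys. Rev. Lett.* 129 (2022), 040601.

[MS] B. Meerson, P. V. Sasorov, Extreme current fluctuations in lattice gases: beyond nonequilibrium steady states, *Phys. Rev. E* 89 (2014), 010101.

[PW] Y. Peres, P. Winkler, Can extra updates delay mixing?, *Comm. Math. Phys.* 323 (2013), 1007–1016.

[Su] B. Sutherland, Two-dimensional hydrogen bonded crystals without the ice rule, *J. Math. Phys.* 11 (1970), 3183–3186.

[SV] S. Sethuraman, S. R. S. Varadhan, Large deviations for the current and tagged particle in 1D nearest-neighbor symmetric simple exclusion, *Ann. Probab.* 41 (2013), 1461–1512.

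[VMS] A. Vilenkin, B. Meerson, P. V. Sasorov, Extreme fluctuations of current in the symmetric simple exclusion process: a non-stationary setting, *J. Stat. Mech.* (2014), P06007; arXiv:1403.7601.
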